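# Generalized synchronization of chaos for secure communication: stability to noise up to the Shannon limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method for secure information transmission is constructed in which each symbol is read from the loss of generalized synchronization in a pair of identical response systems. For every noise intensity it is proved to work at any rate below the capacity of the Gaussian channel, with the cost of synchronization included. Hence it gives an arbitrarily small bit error rate at every $E_b/N_0$ above $-1.59$ dB, a threshold that no scheme can lower. Under a standard assumption of lattice cryptography, the transmitted signal cannot be distinguished from white Gaussian noise. Parameter mismatch and nonlinear distortions are also treated analytically.

**Keywords:** generalized synchronization; auxiliary system; noise; chaotic communication; channel capacity; secure information transmission

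## INTRODUCTION

Chaotic synchronization has been studied as a means of hiding information since the early 1990s [1]. Two obstacles have persisted: noise destroys synchronization, and signals that look irregular often reveal the message to a suitable attack [2].

Moskalenko, Koronovskii and Hramov [3] addressed the first obstacle by means of generalized synchronization (GS), detected with an auxiliary system [4]. Their Rössler scheme tolerated far more noise than seven earlier schemes. The evidence was numerical, the scheme failed above a finite noise intensity, and its secrecy was not proved. Later synchronization schemes [5–7] were also assessed by simulation or experiment. Correlation receivers [8] and chaotic matched filters [9] have analytical error rates, at best about that of antipodal signalling. A chaotic itinerary can be sent near capacity with a block code [10], if block timing is supplied. None of these works proves secrecy.

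In this paper we construct a GS scheme with three properties.

1. At every noise intensity it attains every rate below the Gaussian capacity.
2. Apart from the sampling instants, the two sides share only a reusable key. The receiver acquires the chaotic carrier and the frame and symbol timing from the noisy signal.
3. If the learning with errors (LWE) problem is subexponentially hard, no efficient observer can distinguish the signal from white Gaussian noise.

To our knowledge, no earlier scheme, chaotic or not, has been proved to have all three. The closest are the pseudorandom codes of Christ and Gunn [11] and their successors [12,13], which are designed for discrete alphabets. They have been embedded in the signs of Gaussian samples [14], but the moduli then carry no information and capacity is not reached. We borrow two ideas from this work. A short robust header can seed a long pseudorandom block [11], and a secret function of a few random inputs survives noise [12]. Other borrowed tools are credited where they are used.

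The paper is organized as follows. Section 1 introduces the channel and an exactly solvable form of the auxiliary system method. Section 2 describes the scheme, and Section 3 analyses its synchronization. Section 4 proves the result on stability to noise and compares it with known schemes. Section 5 deals with secrecy, parameter mismatch and nonlinear distortions. Limitations are stated in the Conclusions.

## 1. Theoretical background of the method

We consider a band-limited channel in sampled complex form,

$$s_n=x_n+D\xi_n,\qquad \mathbb E|x_n|^2=P,\qquad \mathbb E|\xi_n|^2=1,\qquad D>0. \tag{1}$$

The $\xi_n$ are independent and identically distributed (i.i.d.), and independent of the transmitter. Their distribution is otherwise arbitrary. Put

$$C=\ln(1+P/D^2).$$

For circular Gaussian noise, $C$ is the capacity in nats per sample and $N_0=D^2$. We write $\mathcal{CN}(0,P)$ for the circular Gaussian law of power $P$, and $\mathbb T=\mathbb R/\mathbb Z$.

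In the GS regime the response state is determined by the drive. The auxiliary system method detects this by driving two copies of the response and testing whether they coincide [4]. We use the pair

$$u_{n+1}=e^{g_n}\tan u_n+\eta\zeta_n,\qquad v_{n+1}=e^{g_n}\tan v_n+\eta\zeta'_n,\qquad u_0=v_0=0. \tag{2}$$

Here $u$ and $v$ are deviations from the synchronous solution, and $g_n$ is the common drive. The internal fluctuations $\zeta_n,\zeta'_n$ are standard Cauchy variables, independent of each other and of the drive. For $\eta=0$, the conditional Lyapunov exponent $\Lambda$ of the synchronous solution is the mean of $g_n$. For constant $g>0$ the map is expanding, so the two copies separate chaotically.

**Lemma 1.** *Given the drive, $u_n$ and $v_n$ are independent centred Cauchy variables of scale $h_n$, where*

$$h_{n+1}=e^{g_n}\tanh h_n+\eta,\qquad h_0=0. \tag{3}$$

*Hence $u_n-v_n$ is Cauchy of scale $2h_n$.*

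*Proof.* The tangent maps the upper half-plane into itself. For $\omega\ge0$ the function $\exp(i\omega\tan z)$ is therefore bounded and analytic there, and Poisson's formula gives

$$\mathbb E\,e^{i\omega\tan(h\zeta)}=e^{i\omega\tan(ih)}=e^{-\omega\tanh h}.$$

Thus $\tan(h\zeta)$ is Cauchy of scale $\tanh h$. The scales of independent Cauchy variables add, and induction completes the proof. ∎

Maps preserving Cauchy laws are classical and have been used in solvable models of synchronization [15].

The drive will be built from Shannon's information density [16],

$$I(X,s)=C+\frac{|s|^2}{P+D^2}-\frac{|s-X|^2}{D^2}. \tag{4}$$

For $X\sim\mathcal{CN}(0,P)$ independent of $\xi$,

$$\mathbb E\,e^{I(X,s)}=1\quad\text{for every fixed }s,\qquad \mathbb E\,I(X,X+D\xi)=C. \tag{5}$$

The first identity holds because $e^I$ is the $\mathcal{CN}(0,D^2)$ density at $s-X$ divided by the $\mathcal{CN}(0,P+D^2)$ density at $s$. The second uses only second moments. Neither depends on the shape of the noise distribution, as in the theory of nearest neighbour decoding [17]. With such a drive, the linearization of (3) is a damped Shiryaev–Roberts detector [18].

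## 2. A method for secure information transmission

### Parameters

Fix a nominal rate $0<R<C$ and a symbol length $T$. Let $M$ be the power of two with $e^{RT}\le M<2e^{RT}$, and put

$$r=\frac{C-R}{3},\qquad \eta=\frac{e^{-rT}}{M},\qquad \delta=e^{-rT/2}. \tag{6}$$

Let the integer $\kappa\ge2$ be the security parameter, and let $q$ be the least prime with $q\ge\kappa^2$. Put

$$d=\lceil\kappa\log_2q\rceil+2\kappa+1,\qquad \beta=2\sqrt d/\kappa,\qquad k=\lceil\sqrt d\,\rceil,\qquad K=k2^k .$$

Note that $\beta\to0$ as $\kappa\to\infty$. We also consider an *open variant*, in which $k=K=0$.

Let $\rho$ be the modulus of a $\mathcal{CN}(0,P)$ variable and let $\varphi$ be uniform on $\mathbb T$, with $\rho,\varphi,\xi$ independent. Define

$$\mu=\mathbb E\,\frac{\rho+D\xi e^{2\pi i\varphi}}{|\rho+D\xi e^{2\pi i\varphi}|},\qquad A=\mu^{k+1}e^{-2\pi^2\beta^2},\qquad \ell=\left\lceil\frac{4\kappa d^4}{A^2}\right\rceil. \tag{7}$$

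By symmetry $\mu$ is real. It is positive for every $D$. To see this, pair a value $a+ib$ of the rotated noise with its negative. The two real parts sum to $f(a+\rho)-f(a-\rho)$, where $f(t)=t/\sqrt{t^2+b^2}$ is strictly increasing for $b\ne0$. The case $b=0$ has probability zero unless $\xi=0$, and then the ratio in (7) equals 1.

### Transmitter

The chaos generator is

$$\mathbf z_{n+1}=2\mathbf z_n \bmod 1,\qquad \mathbf z_0\ \text{uniform on }\mathbb T^d. \tag{8}$$

An internal counter divides time into frames of $L$ slots. A frame has a header of $H=(d+1)\ell(K+1)$ slots, followed by a body of $\kappa H$ symbols of $T$ slots each. Thus

$$L=H(1+\kappa T)>2H .$$

For a fixed channel and fixed $T$, we have $L=2^{O(\sqrt{\kappa\ln\kappa})}$. In the open variant $L$ is polynomial in $\kappa$.

At the start of each frame the state of (8) is sampled and held as $\mathbf y=(y_1,\dots,y_d)$. We also put $y_0=0$.

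The key is drawn once, with all choices independent. It consists of:

- a vector $\mathbf w\in\{0,1\}^K$ with one uniformly placed 1 in each of its $k$ blocks of length $2^k$;
- a $2\times d$ matrix $W_{t,m}$ for each body slot $t$ and each $m\in\{1,\dots,M\}$, whose rows are uniform among the nonzero vectors of $\{0,1\}^d$;
- numbers $c_t$, $t\in\mathbb Z_L$, uniform on the unit circle.

As in [3], the transmitter contains a noise source. Below, $\chi$ denotes a fresh standard normal variable from this source at each occurrence.

The header consists of groups $j=0,\dots,d$, each containing $\ell$ cells of $K+1$ slots. The first $K$ slots of a cell carry fresh uniform phases $\mathbf a\in\mathbb T^K$. Its last slot carries the phase

$$y_j+\mathbf w\cdot\mathbf a+\beta\chi \pmod 1. \tag{9}$$

A header phase $\varphi$ gives the sample $\rho e^{2\pi i\varphi}$, with a fresh amplitude $\rho$ distributed as in (7).

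In the body, the current message symbol $m$ is the control parameter. The sample in slot $t$ is

$$G\big(W_{t,m}\mathbf y+\beta(\chi_1,\chi_2)\big),\qquad G(\theta_1,\theta_2)=\sqrt{-P\ln\theta_1}\;e^{2\pi i\theta_2}, \tag{10}$$

with the arguments reduced to $(0,1]$. The Box–Muller map $G$ is continuous almost everywhere and takes the uniform law on $\mathbb T^2$ to $\mathcal{CN}(0,P)$.

Finally, the sample in slot $t$ of every frame is multiplied by $c_t$ to give $x_n$. Since the rows of $W_{t,m}$ are nonzero, $\theta_1$ is uniform. Every slot therefore has mean power exactly $P$.

### Receiver

The first stage is a delay line of length $H$. For each possible frame start $n$ it forms

$$\psi_t=\bar c_t\,\frac{s_{n+t}}{|s_{n+t}|},\qquad Z_j(n)=\frac1\ell\sum_{\text{cells of group }j}\psi_{t_0}\bar\psi_{t_1}\cdots\bar\psi_{t_k}. \tag{11}$$

Here $t_0$ is the last slot of the cell, and $t_1,\dots,t_k$ are the slots selected by $\mathbf w$. Whenever $|Z_0(n)|>A/2$, the stage is triggered. It sets its counter as if a frame had started at $n$, and holds $\hat y_j=\arg Z_j(n)/2\pi$. This happens at time $n+H-1$, just before the body.

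The second stage consists of $M$ pairs (2), each followed by a subtractor. They are iterated during the slots that the counter assigns to a body. Pair $m'$ has the local carrier and drive

$$X_{n,m'}=G(W_{t,m'}\hat{\mathbf y}),\qquad g_n^{(m')}=I(X_{n,m'},\bar c_ts_n)-r. \tag{12}$$

The pairs are never reset. At the end of each symbol the receiver outputs the index of the unique pair with $|u-v|>\delta$, that is, of the pair which has left the GS regime. If there is no unique such pair, an error is counted.

## 3. Analytical study of the proposed method

In Sections 3 and 4 the message is arbitrary but fixed. Probabilities refer to the key, the initial state of (8) and all noise sources. The statements hold for both variants.

We first show that the receiver locks to the drive through noise of any intensity.

**Lemma 2.** *Let a frame start at time $n$. With probability at least $1-4(L+d)e^{-\kappa}$, the first stage is triggered by $n$ and by none of $n+1,\dots,n+L-1$, and every $\hat y_j$ is within $d^{-2}$ of $y_j$ on $\mathbb T$.*

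*Proof.* We use the bounded differences inequality [19], applied to real and imaginary parts. If a function $Z$ of independent variables changes by at most $\Delta_l$ when the $l$-th variable is altered, then

$$\Pr(|Z-\mathbb EZ|>a)\le4\exp\Big(-a^2\Big/\sum_l\Delta_l^2\Big). \tag{13}$$

*Correct alignment.* Let $\varphi_t$ be the phase of header slot $t$ before multiplication by $c_t$. Then $\psi_t=e^{2\pi i\varphi_t}\nu_t$, where $\nu_t$ is the unit complex number in the direction of

$$\rho_t+D\xi_{n+t}\bar c_te^{-2\pi i\varphi_t}.$$

The $c_t$ are independent and uniform. Hence, conditionally on $\mathbf y$, $\mathbf w$ and all the variables $\mathbf a$ and $\chi$, the $\nu_t$ are i.i.d. with mean $\mu$. By (9), a term of $Z_j(n)$ equals

$$e^{2\pi i(y_j+\beta\chi)}\,\nu_{t_0}\bar\nu_{t_1}\cdots\bar\nu_{t_k}.$$

Given $\mathbf y$ and $\mathbf w$, these terms are independent, with modulus 1 and mean $Ae^{2\pi iy_j}$. Taking $\sum\Delta_l^2=4/\ell$ in (13) gives

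$$\Pr\big(|Z_j(n)-Ae^{2\pi iy_j}|>A/d^2\big)\le4e^{-\kappa}.$$

Outside these $d+1$ events, $|Z_0(n)|>A/2$, and each phase error is at most $\arcsin(d^{-2})/2\pi<d^{-2}$.

*Wrong alignment.* Consider $Z_0(n+o)$ with $0<o<L$, and condition on everything except the $c_t$. A term with slot set $S=\{t_0,\dots,t_k\}$ depends on $c_t$ for $t\in S$ through the explicit factors in (11). It depends on $c_t$ for $t\in S+o\pmod L$ through the received samples.

A nonempty subset of $\mathbb Z_L$ invariant under a nonzero shift has no gap longer than $L/2$. Since $S\subset[0,H)$ and $L>2H$, we have $S\ne S+o$. The two sets have equal size, so some $t\in S$ lies outside $S+o$. This $c_t$ enters the term only as a single factor $c_t$ or $\bar c_t$, and the term has mean zero.

The sum involves at most $2\ell(k+1)$ of the $c_t$, and each affects at most two terms. Hence $\sum\Delta_l^2\le32(k+1)/\ell$, and

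$$\Pr\big(|Z_0(n+o)|>A/2\big)\le4\exp\Big(-\frac{\ell A^2}{128(k+1)}\Big)\le4e^{-\kappa},$$

because $d^4\ge32(k+1)$. A union bound finishes the proof. ∎

Since $L=e^{o(\kappa)}$, the failure probability tends to zero. The lemma does not involve the earlier state of the receiver, so it applies from the first complete frame received. The phases of the local carriers are then functions of the transmitter state up to an error $1/d$. The receiver never tracks the trajectory of (8) between the sampling times.

Next we study the second stage under an *ideal drive*. This means that all $X_{n,m'}$ are i.i.d. $\mathcal{CN}(0,P)$ and independent of the noise, and that $\bar c_ts_n$ is replaced by $X_{n,m}+D\xi_n$. By (4) and (5), the conditional Lyapunov exponents are

$$\Lambda_m=C-r>0,\qquad \Lambda_{m'}=C-\frac{2P}{D^2}-r<0\quad(m'\ne m). \tag{14}$$

These signs hold for every $D$. The noise-induced synchronization that limits the scheme of [3] therefore does not set in.

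To bound the error, consider the last of $J=\lceil R/r\rceil+1$ consecutive symbols, and let $m$ be its value. Let $\underline h$ be obtained by running (3) for pair $m$ over this symbol, starting from $h=\eta$. Let $\overline h_{m'}$ be obtained by running (3) for pair $m'$ over all $J$ symbols, starting from $\tanh h=1$. Since (3) is monotone, these bound the true scales from below and above, whatever the earlier drive was.

By Lemma 1,

$$\Pr(|u-v|\le\delta)\le\delta/h,\qquad \Pr(|u-v|>\delta)\le2h/\delta .$$

For any drive, the conditional error probability is thus at most

$$\Phi=\min\Big\{1,\ \frac{\delta}{\underline h}+\frac2\delta\sum_{m'\ne m}\overline h_{m'}\Big\}. \tag{15}$$

This is a bounded continuous function of the drive over $JT$ slots.

**Lemma 3.** *Under the ideal drive, $\mathbb E\Phi\to0$ as $T\to\infty$, uniformly in the message.*

*Proof.* Suppose that a pair does not match the current symbol. Its carrier is independent of the past and of the present received sample. By (5),

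$$\mathbb Eh_{n+1}=e^{-r}\,\mathbb E\tanh h_n+\eta.$$

Put $V=(1-e^{-r})^{-1}$. Let $Q_a$ be the sum of $\mathbb E\tanh h$ over all pairs after $a$ symbols of the upper comparison process, so that $Q_0=M$. Iterate over one symbol, using $\tanh h\le h$ and $M\eta=e^{-rT}$. At the end of symbol $a+1$, the sum of $\mathbb Eh$ over the non-matching pairs is at most $e^{-rT}(Q_a+V)$. The matching pair contributes at most 1 to $Q_{a+1}$, so

$$Q_{a+1}\le1+e^{-rT}(Q_a+V).$$

Once $e^{-rT}\le1/2$, induction gives $Q_a\le Me^{-arT}+2+V$. In particular $Q_{J-1}\le4+V$, and

$$\frac2\delta\sum_{m'\ne m}\mathbb E\,\overline h_{m'}\le(8+4V)e^{-rT/2}. \tag{16}$$

For the matching pair, the inequality $\coth h\le1+1/h$ gives $1/h_{n+1}\le e^{-g_n}(1+1/h_n)$. Therefore

$$\frac1{\underline h}\le\frac{e^{-\Gamma_T}}{\eta}+\sum_{t=1}^Te^{-\Gamma_t}, \tag{17}$$

where $\Gamma_t$ is the sum of the last $t$ values of $g^{(m)}$. This is a random walk with mean step $C-r=R+2r$, and its step distribution does not depend on $T$.

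Since $1/\eta\le2e^{(R+r)T}$, the first term of (17) tends to zero in probability. By the strong law of large numbers, $\sum_{t\ge1}e^{-\Gamma_t}$ is almost surely finite for an infinite walk of this kind, so the second term is bounded in probability. Since $\delta\to0$, we get $\delta/\underline h\to0$ in probability. Together with (16), this proves the lemma. ∎

## 4. Stability of the communication scheme to noise

The ideal drive is Shannon's ensemble of random codes. The chaos generator reproduces this ensemble, which gives the main result.

**Theorem 1.** *Fix $P,D>0$, the noise distribution, a rate $R_0<C$ and $\varepsilon>0$. There are $R$ and $T$ such that, for all sufficiently large $\kappa$, the scheme carries at least $R_0$ nats per sample, headers included. For every message, its expected bit error rate in each completely received frame is at most $\varepsilon$.*

*Proof.* Choose $R\in(R_0,C)$. The actual rate is at least $R\kappa T/(1+\kappa T)$, which exceeds $R_0$ for large $\kappa$.

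Within a frame, the rotated noise samples $\bar c_t\xi_n$ are i.i.d. with unit power, and independent of $\mathbf y$ and of the matrices $W_{t,m}$. By Lemma 3, fix $T$ so that $\mathbb E\Phi<\varepsilon/2$ for the ideal drive with this noise. The numbers $M$ and $J$ are now fixed, and we let $\kappa\to\infty$.

A window of $J$ symbols in one body involves $N=2MJT$ rows of the key matrices. They are linearly dependent modulo 2 with probability at most

$$\sum_{l<N}\frac{2^l-1}{2^d-1}\le2^{N-d}\to0 .$$

Otherwise they are linearly independent over the rationals. Then all nontrivial Fourier coefficients of the joint law of the phases $W_{t,m'}\mathbf y$ vanish, so these $N$ phases are exactly independent and uniform. If both sides used these phases, the drive would be ideal.

The transmitter perturbs them by $\beta\chi$, which tends to zero in probability. On the event of Lemma 2, whose probability tends to one, the receiver has the correct timing and perturbs them by at most $1/d$. The map $G$ is continuous almost everywhere, and $\Phi$ is bounded and continuous. By dominated convergence, the error probability of the last symbol of the window is at most $\varepsilon/2+o(1)$.

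These estimates do not depend on the position of the window, and the window has only $M^J$ possible messages. The bound is therefore uniform. The first $J-1$ symbols form a vanishing fraction of the body. Finally, a bit can be wrong only if its symbol is wrong. ∎

By Markov's inequality, for any given message distribution, all but a fraction $\sqrt\varepsilon$ of the keys have expected bit error rate at most $\sqrt\varepsilon$.

Now let the noise be Gaussian. At rate $R_0$ the energy per bit satisfies

$$\frac{E_b}{N_0}=\frac{P\ln2}{D^2R_0}.$$

As $P/D^2\to0$, the ratio of $C$ to $P/D^2$ tends to one. This gives the following consequence.

**Corollary.** *For every noise intensity and every $E_b/N_0>\ln2$, that is, above $-1.59$ dB, the power and the other parameters can be chosen to make the bit error rate arbitrarily small.*

Both results are optimal. By Shannon's converse [16], any scheme sending independent equiprobable bits with error rate $p_b$ obeys $R_0(1-H_2(p_b))\le C$, where $H_2$ is the binary entropy in bits. This remains true with a shared key. Since $C\le P/D^2$,

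$$E_b/N_0\ge\big(1-H_2(p_b)\big)\ln2. \tag{18}$$

The threshold of $-10.01$ dB reported in [3] must be read in the light of (18). In the standard normalization, that value would force $p_b>0.28$.

The likely explanation is that [3] divides the whole noise power by a bandwidth of $0.2$, while integrating with step $10^{-4}$. Noise drawn independently at each step occupies a bandwidth of $5000$, so $N_0$ would be overstated by $44.0$ dB. On this reading, the threshold of [3] is about $+34$ dB, and ours would be $-45.6$ dB in the convention of that paper. The optimality of our threshold does not depend on this reading.

Table 1 summarizes the comparison.

**Table 1.** Required $E_b/N_0$ in Gaussian noise. Rows 2 and 3 refer to a bit error rate of $10^{-5}$, and rows 4 and 5 to an arbitrarily small one.

| No. | Scheme | $E_b/N_0$, dB | Synchronization | Secrecy |
|---|---|---|---|---|
| 1 | GS of Rössler systems [3] | about 34 (numerical, renormalized) | acquired | not proved |
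| 2 | Differential chaos shift keying, differential detection [8] | at least 13.4 | bit timing assumed | not proved |
| 3 | Coherent antipodal chaos shift keying [8] | at least 9.6 | exact carrier assumed | not proved |
| 4 | Block-coded itinerary [10] | any value above −1.59 | block timing assumed | not addressed |
| 5 | Present scheme | any value above −1.59 | acquired, cost included | proved under LWE |

## 5. Other advantages of the proposed method

### Secrecy

In the LWE problem [20], a secret $\boldsymbol\sigma$ is drawn uniformly from $\mathbb Z_q^\kappa$. One must distinguish independent samples

$$(\mathbf b,\ \mathbf b\cdot\boldsymbol\sigma/q+\chi/\kappa \bmod 1),\qquad \mathbf b\text{ uniform in }\mathbb Z_q^\kappa,$$

from uniform samples in $\mathbb Z_q^\kappa\times\mathbb T$. The advantage of a test is the absolute difference between its acceptance probabilities in the two cases. Let $\mathrm{Adv}(\tau)$ be the largest advantage attainable in time $\tau$. Elementary operations on real numbers, including sampling, count as single steps.

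The best known attacks take time exponential in $\kappa$. We use the subexponential hardness assumption

$$\mathrm{Adv}\big(2^{\kappa^{2/3}}\big)\le2^{-\kappa^{2/3}}\quad\text{for large }\kappa. \tag{19}$$

Any exponent between $1/2$ and $1$ would serve in place of $2/3$.

The next lemma is a torus version of the reductions of Micciancio and of Gupte, Vafa and Vaikuntanathan [21]. We prove it for the key distributions needed here.

**Lemma 4.** *Let $\mathbf w\in\{0,1\}^n$ be an efficiently samplable secret with between 1 and $d$ ones, taking no value with probability above $2^{1-d}$. A test running in time $\tau$ distinguishes samples $(\mathbf a,\mathbf w\cdot\mathbf a+\beta\chi)$, with $\mathbf a$ uniform on $\mathbb T^n$, from uniform samples on $\mathbb T^{n+1}$ with advantage at most*

$$(2n+1)\,\mathrm{Adv}(\tau')+\sqrt d\,2^{-\kappa},\qquad \tau'=(\tau n\kappa)^{O(1)}.$$

*Proof.* Draw a uniform matrix $U\in\mathbb Z_q^{n\times\kappa}$ once. Consider the intermediate samples

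$$(\mathbf a,a_0)=\big(U\mathbf b/q+\mathbf E,\ \ \mathbf w^{\mathsf T}U\mathbf b/q+E_0\big)\bmod1. \tag{20}$$

For each sample, $\mathbf b$ is fresh and uniform. The errors $\mathbf E$ and $E_0$ are fresh, independent centred Gaussians. The coordinates of $\mathbf E$ are independent with variance $2\kappa^{-2}$, and $E_0$ has variance $\beta^2-2|\mathbf w|^2\kappa^{-2}\ge\kappa^{-2}$.

*Comparison with uniform samples.* The leftover hash lemma [22] states that, if no value of $\mathbf w$ has probability above $p_*$, then $(U,\mathbf w^{\mathsf T}U)$ is within statistical distance $\frac12\sqrt{q^\kappa p_*}$ of uniform. Apply it conditionally on $|\mathbf w|^2=l$, an event of probability $p_l$. Since $q^\kappa2^{1-d}\le2^{-2\kappa}$, replacing $\mathbf w^{\mathsf T}U$ by an independent uniform vector costs at most

$$\sum_l\sqrt{p_l}\,2^{-\kappa}\le\sqrt d\,2^{-\kappa}.$$

The $n+1$ coordinates of (20) are then LWE samples with a common $\mathbf b$, independent secrets and additional Gaussian noise. Replace them by uniform variables one at a time. Each step costs at most $\mathrm{Adv}(\tau')$, because the other coordinates can be simulated from $\mathbf b$.

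*Comparison with the samples of the lemma.* Put $\Delta=E_0-\mathbf w\cdot\mathbf E$. This is a centred Gaussian of variance $\beta^2$, and $a_0=\mathbf w\cdot\mathbf a+\Delta$ modulo 1. Given $\mathbf w$ and $\Delta$, the covariance of $\mathbf E$ is

$$\kappa^{-2}\big(2\,\mathrm{Id}-\mathbf w\mathbf w^{\mathsf T}/d\big)\succeq\kappa^{-2}\,\mathrm{Id}.$$

We may therefore generate $\mathbf E$ as $\mathbf E'+\mathbf E''$, where $\mathbf E'$ is a centred Gaussian of covariance $\kappa^{-2}\mathrm{Id}$, independent of $(\mathbf w,\mathbf E'',\Delta)$. Replace the $n$ coordinates of $U\mathbf b/q+\mathbf E'$ by uniform variables, at a total cost of at most $n\,\mathrm{Adv}(\tau')$. Now $\mathbf a$ is uniform and independent of $(\mathbf w,\Delta)$, which is the required distribution. Adding the costs proves the lemma. ∎

**Theorem 2.** *Suppose that an eavesdropper runs in time $\tau$, observes the noiseless signal $x_n$, and may choose each message symbol after seeing the earlier signal. Put $S=\tau+LM$. Its advantage in distinguishing $x_n$ from i.i.d. $\mathcal{CN}(0,P)$ noise is at most*

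$$S^{O(1)}\big(\mathrm{Adv}(S^{O(1)})+2^{-\kappa}\big), \tag{21}$$

*with absolute constants in the exponents. For the open variant, the same bound holds for distinguishing the signal from one with the same headers and with bodies of independent white Gaussian noise.*

*Proof.* Imagine that the transmitter computes the phases in (10) for all $M$ symbol values, with independent $\chi$, and then sends the selected sample. At most $\tau+1$ frames are observed. We modify this experiment in three steps.

First, the leading $L$ binary digits of the held states in successive frames are disjoint blocks of digits of $\mathbf z_0$. Keep these digits and redraw the later ones independently for each frame. The held states become independent and uniform, and each phase in (9) and (10) moves by at most $d2^{-L}$. Each such phase contains its own Gaussian term of standard deviation $\beta$. The statistical distance is therefore at most $d2^{-L}/\beta$ per phase, and $S^{O(1)}2^{-\kappa}$ in total.

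Second, apply Lemma 4 to the header secret, which has $k\le d$ ones and $2^{k^2}\ge2^d$ equally likely values. The reduction generates the held states and the rest of the key itself. All header phases become independent and uniform. This step is omitted for the open variant.

Third, apply Lemma 4 in turn to each of the at most $2LM$ rows of the matrices $W_{t,m}$, with the held states in the role of $\mathbf a$. The lemma gives these states to the reduction, which can therefore simulate the headers and all other rows. All body phases become independent and uniform.

Each body sample is now a fresh $\mathcal{CN}(0,P)$ variable, whichever symbol was chosen. After the second step, the same is true of each header sample. Multiplication by $c_t$ preserves this law. Summing the costs gives (21). ∎

For fixed $T$ we have $LM=2^{O(\sqrt{\kappa\ln\kappa})}$. Under (19), the advantage is thus $2^{-\Omega(\kappa^{2/3})}$ for all running times up to $2^{c\kappa^{2/3}}$, with a small constant $c>0$. This exceeds every polynomial in the size of the legitimate devices. The bound covers spectral, wavelet, return-map and learning-based attacks alike.

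The open variant has size polynomial in $\kappa$ and hides the message under ordinary polynomial hardness of LWE. Its headers may reveal that a transmission is taking place.

### Parameter mismatch

Suppose that the coupling strength of each auxiliary generator is too large by a factor $1/p>1$, so that its multiplier in (2) is $e^{g_n/p}$.

**Proposition 1.** *With suitable $r$ and $\eta$, Theorem 1 holds for every $R_0<pC$.*

*Proof.* Choose $R\in(R_0,pC)$ and $r>0$ with $(R+r)/p<C-r$. Set $\eta^p=e^{-rT}/M$ and $J=\lceil R/(pr)\rceil+1$. The subtractor output is Cauchy of scale $h+h'$, where $h'$ obeys (3) with $g_n/p$ in place of $g_n$.

For a non-matching pair, $\mathbb Ee^{pg}\le e^{-pr}$ by Jensen's inequality, and $\mathbb Ee^{g}=e^{-r}\le e^{-pr}$. Since $(a+b)^p\le a^p+b^p$, both scales satisfy

$$\mathbb Eh_{n+1}^p\le e^{-pr}\,\mathbb E(\tanh h_n)^p+\eta^p .$$

The recursion leading to (16) now gives $\sum_{m'\ne m}\mathbb E(h^p+h'^p)=O(e^{-prT})$. A subtractor exceeds $\delta$ with probability at most $(h^p+h'^p)/\delta^p$, so the total contribution of these pairs is $O(e^{-prT/2})$.

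For the matching pair, use $h+h'\ge h$ and (17). The first term of (17) still tends to zero, because $1/\eta=O(e^{(R+r)T/p})$. The proof of Theorem 1 then applies unchanged. ∎

A mismatch of any size therefore has a finite cost. A mismatch of 2% costs at most $10\lg1.02<0.09$ dB. By comparison, a frequency mismatch of 2% was the operating limit found in [3].

### Nonlinear distortions

Consider the complex form of the cubic distortion studied in [3],

$$s_n=x_n(1-\alpha|x_n|^2)+D\xi_n .$$

**Proposition 2.** *For all real $\alpha$ except at most two values, the scheme can be tuned so that Theorem 1 holds with $C$ replaced by*

$$C_\alpha=\ln\left(1+\frac{P(1-2\alpha P)^2}{D^2+2\alpha^2P^3}\right).$$

*Proof.* Put $\gamma=1-2\alpha P$ and $D_\alpha^2=D^2+2\alpha^2P^3$. A Gaussian input has $\mathbb E|X|^4=2P^2$ and $\mathbb E|X|^6=6P^3$. Hence

$$\mathbb E|s-\gamma X|^2=D_\alpha^2,\qquad \mathbb E|s|^2=\gamma^2P+D_\alpha^2 .$$

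Replace $X,P,D,C$ in (4) by $\gamma X,\gamma^2P,D_\alpha,C_\alpha$. Both identities (5) then hold for the distorted channel, and $C_\alpha>0$ unless $\gamma=0$.

In (7), replace $\rho$ by $\rho(1-\alpha\rho^2)$. The resulting $\mu$ is real. It is strictly decreasing in $\alpha$, by the monotonicity of the function $f$ used after (7), so it vanishes for at most one $\alpha$. If it is negative, reverse the sign of the input to the first stage. The distortion is continuous and commutes with phase rotations, so the proofs of Lemmas 2 and 3 and of Theorem 1 carry over. ∎

## CONCLUSIONS

We have shown that a receiver based on generalized synchronization and the auxiliary system method can reach the capacity of the Gaussian channel at every noise intensity. The threshold $E_b/N_0=-1.59$ dB includes the energy spent on synchronization and cannot be improved. The same rates are attained for any i.i.d. noise of the same power. Under the LWE assumption, an efficient third party cannot tell the transmitter from a source of white Gaussian noise.

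The reliability results are unconditional. The secrecy result rests on the stated assumption and concerns an eavesdropper who does not alter the channel. The generators are maps rather than Rössler flows, and the scheme is tuned to known channel statistics. The construction is asymptotic: the number of response pairs grows exponentially with the symbol length, and the frame and key are long, especially when the header is hidden under strong noise. Reaching comparable performance with a small device remains open.
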